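# The endpoint conjecture for spherical maximal functions with restricted radii is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seeger, Wainger and Wright conjectured that covering numbers characterize the sets of radii whose spherical maximal operator is of weak type at the critical exponent. We disprove this in the plane for every 4/3 ≤ p < 2. We also disprove the limiting conjecture at p = d/(d−1) for d = 2 and d = 3. The middle-half Cantor set is an explicit counterexample. In the other direction, we prove in all dimensions that the conjectured local strong type inequality holds for characteristic functions when p < d/(d−1).

## 1. Introduction

Let $d\ge2$, and let $A_tf(x)=f*\sigma_t(x)$ be the mean of $f$ over the sphere of radius $t$ about $x\in\mathbb R^d$. For nonempty $E\subset[1,2]$ put
$$M_Ef=\sup_{t\in E}|A_tf|.$$
We apply $M_E$ only to continuous functions and to nonnegative lower semicontinuous functions, so $M_Ef$ is measurable. Let $N(E,\delta)$ be the least number of intervals of length $\delta$ that cover $E$.

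Throughout, $1<p\le p_d:=d/(d-1)$ and $\beta=(d-1)(p-1)\in(0,1]$. For $0<\delta\le1$ define
$$h(\delta)=\begin{cases}\delta^{1-\beta},&p<p_d,\\ \big(\log_2(2/\delta)\big)^{-1/(d-1)},&p=p_d.\end{cases}$$
Radial examples show that $M_E$ can be of weak type $(p,p)$ only if
$$\delta\,N(E,\delta)\lesssim h(\delta),\qquad 0<\delta\le 1. \tag{$C_p$}$$

**The conjecture** is that $(C_p)$ is also sufficient. For $p<p_d$, the weak type form appears in Seeger–Wainger–Wright [10], and the question is raised again by Seeger–Tao–Wright [8]. Roos and Seeger [7, Problems 3.2 and 3.4] conjecture two statements for all $1<p\le p_d$:

- **Local form.** Condition $(C_p)$ implies that $M_E$ is bounded on $L^p$.
- **Global form.** If $\mathcal E\subset(0,\infty)$ and the sets $R^{-1}(\mathcal E\cap[R,2R])$ satisfy $(C_p)$ uniformly in $R$, then $M_{\mathcal E}$ is of weak type $(p,p)$.

The local problem is still listed as open in the October 2026 paper [4].

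### Previous results

The unrestricted maximal operator is bounded exactly for $p>p_d$, by Stein [12] and Bourgain [2]. For restricted radii, the best known results were the following.

- Seeger, Wainger and Wright [9] found the critical exponent of every set. They proved $L^p$ boundedness under the stronger condition
$$\sum_{j\ge0}\big(2^{-j\beta}N(E,2^{-j})\big)^{1/(p-1)}<\infty. \tag{1}$$
- For $p<2$, the conjecture holds on radial functions [10].
- For $p<p_d$, it holds under a regularity hypothesis that covers convex sequences but excludes Cantor sets [8, Theorems I and II]. There are related results at $p=p_d$ [8, Theorems III and IV]. That paper asks whether any regularity is needed.
- For $p<p_d$, condition $(C_p)$ implies restricted weak type $(p,p)$ [8, Proposition 1.4].
- In the plane, $(C_2)$ is necessary for restricted weak type $(2,2)$ [8, Proposition 1.5].

### New results

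**Theorem 1.** *Let $d=2$ and $4/3\le p\le2$, or let $d=3$ and $p=3/2$.*

*(a) There are a compact set $E\subset[1,2]$ satisfying $(C_p)$ and a lower semicontinuous $0\le f\in L^p(\mathbb R^d)$ such that $M_Ef=\infty$ almost everywhere.*

*(b) There are a sequence $t_i\downarrow0$ satisfying the hypothesis of the global form and a lower semicontinuous $0\le f\in L^p(\mathbb R^d)$ such that $\limsup_i A_{t_i}f=\infty$ almost everywhere.*

Thus both parts of Problem 3.2 and both parts of Problem 3.4 in [7] have negative answers. Also, the regularity hypotheses in [8, Theorems I–III] cannot be removed.

In the plane, for $p>4/3$, the counterexamples can be explicit, and they survive a strengthening of $(C_p)$.

**Theorem 2.** *Let $d=2$.*

*(a) For the middle-half Cantor set $E=\{1+3\sum_{i\ge1}\epsilon_i4^{-i}:\epsilon_i\in\{0,1\}\}$, the operator $M_E$ is not of weak type at its critical exponent $3/2$.*

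*(b) Let $1/3<\beta<1$ and $0\le\gamma<(3\beta-1)/2$. There is a set $E\subset[1,2]$ with $N(E,\delta)\approx\delta^{-\beta}(\log(2/\delta))^{-\gamma}$ for which $M_E$ is not of weak type $(1+\beta,1+\beta)$.*

*(c) The condition*
$$N(E,\delta)\lesssim\delta^{-1}\Big(\log\frac1\delta\Big)^{-1}\Big(\log\log\frac1\delta\Big)^{-\gamma}\qquad(\delta\text{ small})$$
*implies weak type $(2,2)$ for all $E\subset[1,2]$ if and only if $\gamma>1$.*

So on the scale in (c), the correct threshold is given by (1), not by $(C_2)$.

Our last theorem shows what remains true for every set.

**Theorem 3.** *Let $E\subset[1,2]$, and let $\Omega$ range over nonempty open sets of finite measure.*

*(a) For all $d\ge2$ and $1<p<p_d$,*
$$\sup_\Omega\frac{\|M_E1_\Omega\|_p^p}{|\Omega|}\approx\sup_{0<\delta\le1}\delta^\beta N(E,\delta).$$

*(b) For $d=2$, the operator $M_E$ is of restricted weak type $(2,2)$ if and only if $(C_2)$ holds.*

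Part (a) improves the known restricted weak type bound to restricted strong type. Part (b) gives the converse of [8, Proposition 1.5] for $E\subset[1,2]$.

We do not decide the conjecture for $p<2d/(d+1)$, a range that includes all cases with $d\ge4$. We also do not decide it for the middle-third Cantor set [7, Problem 3.3].

### Method

Ham, Kah, Lee and Li [5] prove an endpoint form of Rubio de Francia's maximal theorem by freezing a point $u$ in the support of the measure. Dilation then becomes translation along the ray $t\mapsto tu$. Their estimate on atoms reduces to a covering count with no logarithmic loss, and Bourgain's summation trick [1] finishes the proof. Theorem 3 follows this scheme.

The counterexamples also compare dilation with translation. On a cap of aperture $\alpha$ about $u$, dilation agrees with translation up to a relative error $\alpha^2$. For translations, two sets with complementary binary digits tile an interval, so the covering count is attained at many scales at once. We show that this tiling survives for about $\alpha^{-2}$ generations on true spheres. Thin plates adapted to the cap make the cost of the small aperture affordable. An iteration then reaches the borderline exponent $2d/(d+1)$.

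The use of complementary Cantor sets goes back to a counterexample for a related model operator in [8, §8.2]. Random translations are used as in Stein [11].

**Notation.** We write $S(\delta)$ for the open $\delta$-neighbourhood of a set $S$. Implicit constants may depend on $d$ and $p$.

## 2. The basic construction

Fix $t_0\ge1$, $0<\ell\le2$, and a set of positive integers $D=\{n_1<\dots<n_m\}$. Put
$$\delta_n=\ell2^{-n},\qquad k(n)=\#(D\cap[1,n]),\qquad \alpha=\frac1{4\sqrt m}.$$
With digits $\epsilon_n\in\{0,1\}$, define
$$T=t_0+\Big\{\sum_{1\le n\le n_m,\ n\notin D}\epsilon_n\delta_n\Big\},\qquad F=\Big\{\sum_{n\in D}\epsilon_n\delta_n\Big\}.$$
Assume that $T\subset[1,2]$. Fixing the first $n$ digits gives
$$N(T,\delta_n)\le2^{n-k(n)},\qquad N(F,\delta_n)\le2^{k(n)}\qquad(0\le n\le n_m). \tag{2}$$
Let $n_*\le n_m$ be a positive integer with $\delta_{n_*}\le\alpha^2$, and set
$$\omega_n=2^{n-k(n)}\delta_n^\beta,\qquad W=\sum_{n=n_*}^{n_m}\omega_n^{1/(p-1)}.$$

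**Proposition 4.** *There are a compact set $X\subset\{|x-t_0e_1|\le\ell+2\alpha\}$ of positive measure and a function $0\le g\in C_c(\mathbb R^d)$ such that $M_Tg\ge1$ on $X$ and*
$$\|g\|_p^p\lesssim m^{(d-1)(2-p)/2}\,W^{1-p}\,|X|, \tag{3}$$
$$|\operatorname{supp}g|\lesssim(m\delta_{n_*})^{d-1}|X|. \tag{4}$$
*The constants depend only on $d$ and $p$.*

**Proof.** Write $x=(x_1,x')\in\mathbb R\times\mathbb R^{d-1}$.

*Step 1: an approximate tiling.* Fix $|x'|\le\alpha$ and put $\phi(t)=\sqrt{t^2-|x'|^2}$. On $[1,2]$,
$$1\le\phi'\le(1-\alpha^2)^{-1/2}\le1+\alpha^2. \tag{5}$$
Put $n_0=0$ and $r_k=\delta_{n_k}$. Define $T_k$ and $F_k$ like $T$ and $F$, using only the digits $n\le n_k$. Then $\#T_k\cdot\#F_k=\ell/r_k$, and
$$T_k=T_{k-1}+\{0,2r_k,4r_k,\dots,r_{k-1}-2r_k\},\qquad F_k=F_{k-1}+\{0,r_k\}.$$
Let $U_k=\phi(T_k)+F_k+[0,r_k]$. Then $U_0=\phi(t_0)+[0,\ell]$, and for $k\ge1$,
$$U_k=\phi(T_k)+F_{k-1}+[0,2r_k].$$

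Fix $t\in T_{k-1}$ and consider the intervals
$$\phi(t+2ir_k)+[0,2r_k],\qquad 0\le i<r_{k-1}/(2r_k).$$
Their total length is $r_{k-1}$. By (5), they have disjoint interiors and lie in $\phi(t)+[0,(1+\alpha^2)r_{k-1}]$. Hence they cover $\phi(t)+[0,r_{k-1}]$ except for a set of measure at most $\alpha^2r_{k-1}$.

Summing over $T_{k-1}\times F_{k-1}$ gives $|U_{k-1}\setminus U_k|\le\alpha^2\ell$. Therefore
$$|U_0\cap U_m|\ge(1-m\alpha^2)\ell\ge\ell/2.$$
The sets $U_k$ depend on $x'$. Define
$$X=\{(x_1,x'):|x'|\le\alpha,\ x_1\in U_0\cap U_m\}.$$
This set is compact and lies within $\ell+2\alpha$ of $t_0e_1$. By Fubini's theorem,
$$|X|\approx\ell\alpha^{d-1}. \tag{6}$$

*Step 2: one radius serves every scale.* For $n_*\le n\le n_m$, let
$$P_n=\{z:\operatorname{dist}(z_1,F)<5\delta_n,\ |z'|<2\delta_n/\alpha\}.$$
Choose $\chi_n\in C_c(P_n)$ with $0\le\chi_n\le1$, equal to $1$ where $\operatorname{dist}(z_1,F)\le4\delta_n$ and $|z'|\le\delta_n/\alpha$.

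Let $x\in X$. There are $t\in T$ and $y\in F$ with $|x_1-\phi(t)-y|\le\delta_{n_m}$. Since $\delta_n/\alpha\le\alpha\le1/4$, the sphere of radius $t$ about $x$ contains the graph
$$z_1=x_1-\sqrt{t^2-|x'-z'|^2},\qquad|z'|\le\delta_n/\alpha.$$
Both this square root and $\phi(t)$ exceed $1/2$. Hence
$$\Big|\sqrt{t^2-|x'-z'|^2}-\phi(t)\Big|\le\big||x'-z'|^2-|x'|^2\big|\le3\alpha|z'|\le3\delta_n.$$
Thus $|z_1-y|\le4\delta_n$, and $\chi_n=1$ on the graph. The area of a graph is at least the area of its projection, so
$$A_t\chi_n(x)\ge c_d(\delta_n/\alpha)^{d-1}\qquad(n_*\le n\le n_m).$$
The radius $t$ does not depend on $n$. Consequently the function
$$g=\sum_{n=n_*}^{n_m}b_n\chi_n,\qquad b_n=\frac{\omega_n^{1/(p-1)}}{c_dW}\Big(\frac\alpha{\delta_n}\Big)^{d-1},$$
satisfies $M_Tg\ge1$ on $X$.

*Step 3: the size of $g$.* By (2),
$$|P_n|\le v_n:=C_d2^{k(n)}\delta_n^d\alpha^{1-d},$$
and $v_{n+1}\le v_n/2$. The sets $P_n$ decrease. Put $P_{n_m+1}=\emptyset$. On $P_n\setminus P_{n+1}$ we have $g\le\sum_{i\le n}b_i$. Young's inequality for sequences gives
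$$\|g\|_p^p\le\sum_n\Big(\sum_{i\le n}2^{-(n-i)/p}\,b_iv_i^{1/p}\Big)^p\lesssim\sum_nb_n^pv_n.$$
Now $d-(d-1)p=1-\beta$ and $2^{k(n)}\delta_n^{1-\beta}=\ell/\omega_n$. Therefore
$$\sum_nb_n^pv_n\approx\alpha^\beta W^{-p}\sum_n\omega_n^{p/(p-1)}\frac{\ell}{\omega_n}=\ell\alpha^\beta W^{1-p}.$$
Since $\beta-(d-1)=-(d-1)(2-p)$, estimate (3) follows from (6).

Finally, $2^{k(n_*)}\delta_{n_*}\le\ell$, so
$$|\operatorname{supp}g|\le v_{n_*}\lesssim\ell(\delta_{n_*}/\alpha)^{d-1}.$$
Together with (6), this gives (4). ∎

## 3. Proof of Theorem 2

Here $d=2$ and $p=1+\beta$. For an infinite set $D_\infty$ of positive integers, let
$$E=1+\Big\{\sum_{n\ge1,\ n\notin D_\infty}\epsilon_n\,\ell2^{-n}\Big\},\qquad k(n)=\#(D_\infty\cap[1,n]).$$
Then $N(E,\ell2^{-n})\approx2^{n-k(n)}$. In each case below $E\subset[1,2]$.

For large $\nu\in D_\infty$, apply Proposition 4 with $t_0=1$ and $D=D_\infty\cap[1,\nu]$. Then $T\subset E$, $n_m=\nu$ and $m=k(\nu)$. If $M_E$ is of weak type $(p,p)$, then $|X|\lesssim\|g\|_p^p$. By (3), this forces
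$$W^\beta\lesssim m^{(1-\beta)/2}\quad\text{uniformly in }\nu. \tag{7}$$

**(a)** Take $\ell=3/2$, and let $D_\infty$ be the set of positive even integers. Since $\delta_{2i-1}=3\cdot4^{-i}$, the set $E$ is the middle-half Cantor set. Here $\beta=1/2$, $\omega_n\approx1$ and $m=\nu/2$.

For large $\nu$ we may take $n_*=\nu/2$, so $W\approx\nu$. Then (7) says $\nu^{1/2}\lesssim\nu^{1/4}$, which is false.

For the other two parts take $\ell=1$. Suppose that $\kappa(n)\to\infty$ and $0\le\kappa(n+1)-\kappa(n)\le1$ for large $n$. We can arrange $k(n)=\kappa(n)+O(1)$ by letting $D_\infty$ consist of the large integers at which $\lfloor\kappa\rfloor$ jumps.

**(b)** Take $\kappa(n)=(1-\beta)n+\gamma\log_2n$. Then $E$ has the stated covering numbers, $\omega_n\approx n^{-\gamma}$, and $m\approx\nu$. With $n_*=\lceil\nu/2\rceil$ we get $W^\beta\approx\nu^{\beta-\gamma}$. This contradicts (7), because $\beta-\gamma>(1-\beta)/2$.

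**(c)** Here $\beta=1$. If $\gamma>1$, then (1) holds and $M_E$ is bounded on $L^2$. This also follows from (11) below and the Cauchy–Schwarz inequality.

For the converse it suffices to treat $\gamma=1$. Take $\kappa(n)=\log_2(n\log n)$. Then $E$ satisfies the stated condition, $\omega_n\approx1/(n\log n)$, and $m\approx\log\nu$. Take $n_*=\lceil\log_2(16m)\rceil\approx\log\log\nu$. Then
$$W\approx\sum_{n=n_*}^{\nu}\frac1{n\log n}\longrightarrow\infty,$$
which contradicts (7). ∎

## 4. Proof of Theorem 1

The pairs $(d,p)$ in Theorem 1 are exactly those with
$$\frac{2d}{d+1}\le p\le\frac d{d-1}.$$
At $p=2d/(d+1)$, Proposition 4 alone gives no contradiction. It does give examples with $\|g\|_p^p\lesssim|X|$ in which $X$ and $T$ have arbitrarily small diameter. We superpose such examples.

Put
$$[E]=\sup_{0<\delta\le1}\frac{|E(\delta)|}{h(\delta)}.$$
Since $|E(\delta)|\approx\delta N(E,\delta)$, condition $(C_p)$ says that $[E]<\infty$.

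The function $h$ is increasing, with $h(1)=1$ and $h(\delta)\le2h(\delta/2)$. It follows that
$$h(\delta')/\delta'\le2h(\delta)/\delta\qquad(0<\delta\le\delta'\le1). \tag{8}$$
Also, $h(\delta)\to0$ and $h(\delta)/\delta\to\infty$ as $\delta\to0$.

**Lemma 5 (small examples).** *There is $C_0=C_0(d,p)$ with the following property. For every $t_0\in[1,2)$ and $\eta>0$, there are*

- *a finite set $T$ with $t_0\in T\subset[t_0,t_0+\eta]\cap[1,2)$,*
- *a compact set $X\subset B(t_0e_1,\eta)$ with $|X|>0$,*
- *a function $0\le g\in C_c(\mathbb R^d)$,*

*such that*
$$[T]\le C_0,\qquad M_Tg\ge1\text{ on }X,\qquad\|g\|_p^p\le C_0|X|,\qquad|\operatorname{supp}g|\le\eta|X|.$$

**Proof.** Choose an integer $a\ge1$ with $\ell=2^{-a}<\min(\eta/2,\,2-t_0)$. For $k\ge1$, let $n_k$ be the least $n\ge0$ with $h(\delta_n)\le\ell2^{-k}$.

Since $h(\ell)\ge\ell$, we have $n_1\ge1$. By minimality, $h(\delta_{n_k})\ge h(\delta_{n_k-1})/2>\ell2^{-k-1}$, so $n_{k+1}>n_k$.

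Let $m$ be large and even, and take $D=\{n_1,\dots,n_m\}$ and $n_*=n_{m/2}$. Then $\delta_{n_*}\le2^{-m/2}\le\alpha^2$, so Proposition 4 applies. By construction,
$$\begin{aligned}\ell2^{-k(n)}&\le2h(\delta_n)&&(0\le n\le n_m),\\ \ell2^{-k(n)}&\ge h(\delta_n)&&(n_1\le n\le n_m).\end{aligned} \tag{9}$$

*Covering numbers.* By (2) and (9), $\delta_nN(T,\delta_n)\le2h(\delta_n)$. Hence $\delta N(T,\delta)\le4h(\delta)$ for $\delta_{n_m}\le\delta\le\ell$. For $\delta<\delta_{n_m}$, the same bound follows from (8) and $\#T\le2h(\delta_{n_m})/\delta_{n_m}$. For $\delta>\ell$, it follows from (8) and $N(T,\delta)=1$. Thus $[T]\le12$.

*The size of $W$.* By (9), for $n_*\le n\le n_m$,
$$\omega_n=\ell2^{-k(n)}\delta_n^{\beta-1}\ge h(\delta_n)\delta_n^{\beta-1}.$$
If $p<p_d$, then $\omega_n\ge1$, so $W\ge m/2$. If $p=p_d$, then $\omega_n^{1/(p-1)}\ge h(\delta_n)^{d-1}=1/(n+a+1)$, so
$$W\ge\log\frac{n_m+a+1}{n_*+a+1}=(d-1)\log\frac{h(\delta_{n_*})}{h(\delta_{n_m})}\ge\Big(\frac m2-1\Big)\log2.$$
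In both cases $W\gtrsim m$. Since $p\ge2d/(d+1)$, estimate (3) gives
$$\|g\|_p^p\lesssim m^{d-(d+1)p/2}|X|\le|X|.$$
Finally, take $m$ so large that $\ell+2\alpha<\eta$ and that (4) gives $|\operatorname{supp}g|\le\eta|X|$. ∎

**Lemma 6 (random translates).** *Let $K$ and $X\subset B(x_0,\eta)$ be compact sets of positive measure, and let $s\ge1$. There are at most $2s|K(\eta)|/|X|$ translates of $X$ that cover $K$ except for a set of measure at most $e^{-s}|K|$.*

**Proof.** Let $V=K(\eta)-x_0$. For $x\in K$ we have $x-X\subset V$. So if $a$ is uniformly distributed in $V$, then $x\in X+a$ with probability $\theta=|X|/|V|\le1$.

Take $\lceil s/\theta\rceil\le2s/\theta$ independent such translates. The expected uncovered measure is at most $e^{-s}|K|$. ∎

**Lemma 7 (one step).** *Let $E\subset[1,2)$ be finite with $[E]<C_0+1$. Let $t_0\in E$, let $0\le f\in C_c$, and let $K$ be compact with $|K|>0$. Then there are a finite set $E'$ with $E\subset E'\subset[1,2)$ and $[E']<C_0+1$, and a function $f'\in C_c$ with $f'\ge f$, such that*
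$$\|f'\|_p^p\le\|f\|_p^p+C_1|K|,\qquad\int_KM_{E'}f'\ge\int_KA_{t_0}f+\frac{|K|}2.$$
*Here $C_1=16C_0+1$.*

**Proof.** We take $\eta>0$ small, depending on $E$, $f$ and $K$. Since $K$ is compact, we may assume that $|K(\eta)|\le2|K|$. Take $T,X,g$ from Lemma 5.

Lemma 6 with $s=1$ gives at most $4|K|/|X|$ translates $X+a_i$ that cover a part of $K$ of measure at least $0.6|K|$. Put
$$G=\max_ig(\cdot-a_i),\qquad f'=f+G,\qquad E'=E\cup T.$$

*The norm.* We have $\|G\|_p^p\le4C_0|K|$ and $|\operatorname{supp}G|\le4\eta|K|$. Since $p\le2$, for small $\eta$,
$$\|f'\|_p^p\le\|f\|_p^p+4\|G\|_p^p+4\|f\|_\infty^p|\operatorname{supp}G|\le\|f\|_p^p+C_1|K|.$$

*The gain.* By uniform continuity, for small $\eta$ we have $A_tf\ge A_{t_0}f-0.1$ everywhere, for all $t\in T$. Hence
$$M_{E'}f'\ge A_{t_0}f-0.1+M_TG.$$
Integrate over $K$ and use $\int_KM_TG\ge0.6|K|$.

*The covering condition.* Choose $\delta_0\in(0,1)$, independent of $\eta$, such that $2\delta\,\#E\le h(\delta)/2$ for $\delta\le\delta_0$. For such $\delta$,
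$$|E'(\delta)|/h(\delta)\le C_0+1/2.$$
For $\delta>\delta_0$, use the inclusion $E'(\delta)\subset E(\delta)\cup[t_0+\delta,\,t_0+\delta+\eta]$. It gives
$$|E'(\delta)|/h(\delta)\le[E]+\eta/h(\delta_0).$$
Thus $[E']<C_0+1$ for small $\eta$. ∎

### The iteration

Let $Q=[0,1]^d$. We construct increasing finite sets $E_j\subset[1,2)$ and functions $0\le f_j\in C_c$ with
$$[E_j]<C_0+1,\qquad\|f_j\|_p^p\le C_1j,\qquad\int_QM_{E_j}f_j\ge j/4. \tag{10}$$
Start with $E_0=\{1\}$ and $f_0=0$. Lemma 5 with $t_0=1$ shows that $[E_0]\le C_0$.

Given $E_j$ and $f_j$, partition $Q$ into Borel sets $Y_t$, $t\in E_j$, such that $M_{E_j}f_j=A_tf_j$ on $Y_t$. Whenever $|Y_t|>0$, choose a compact $K_t\subset Y_t$ with $|K_t|\ge|Y_t|/2$. Apply Lemma 7 successively to these finitely many pairs $(t,K_t)$, and call the result $(E_{j+1},f_{j+1})$.

The $p$th power of the norm grows by at most $C_1\sum_t|K_t|\le C_1$. Every application enlarges both the set of radii and the function. So $M_{E_{j+1}}f_{j+1}\ge M_{E_j}f_j$ everywhere, and
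$$\int_{K_t}M_{E_{j+1}}f_{j+1}\ge\int_{K_t}M_{E_j}f_j+|K_t|/2$$
for each $t$. The total gain is at least $1/4$, which proves (10).

Let $E$ be the closure of $\bigcup_jE_j$. Then $E(\delta)$ is the increasing union of the sets $E_j(\delta)$. Hence $[E]\le C_0+1$, and $E$ satisfies $(C_p)$.

Since $p>1$, we have $\int_Q|u|\lesssim\|u\|_{L^{p,\infty}(Q)}$ for every measurable $u$. So (10) gives
$$\frac{\|M_{E_j}f_j\|_{L^{p,\infty}(Q)}}{\|f_j\|_p}\gtrsim j^{1-1/p}\longrightarrow\infty.$$
In particular, $M_E$ is not of weak type $(p,p)$.

### Divergence almost everywhere

For each $i\ge1$, the last display provides an index $j(i)$ and a positive multiple $g_i$ of $f_{j(i)}$ such that the compact set
$$X_i=\{x\in Q:M_{E_{j(i)}}g_i(x)\ge1\}$$
satisfies $\|g_i\|_p^p<2^{-i}|X_i|$.

Apply Lemma 6 to $X_i\subset B(0,d)$, with $K=\overline{B(0,i)}$ and $s=i$. Let $G_i$ be the maximum of the corresponding translates of $g_i$. Then $\|G_i\|_p^p\lesssim i^{d+1}2^{-i}$. Also, $M_{E_{j(i)}}G_i\ge1$ on $B(0,i)$ outside a set of measure $O(i^de^{-i})$.

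The function $f=\sum_i iG_i$ is lower semicontinuous and lies in $L^p$. By the Borel–Cantelli lemma, almost every $x$ satisfies $M_{E_{j(i)}}f(x)\ge i$ for all large $i$. This proves (a).

For (b), repeat this argument with $4^{-i}E_{j(i)}$, $4^{-i}X_i$ and $g_i(4^i\,\cdot)$. The ratio $\|g_i\|_p^p/|X_i|$ is unchanged by this rescaling. The set $\bigcup_i4^{-i}E_{j(i)}$ is a sequence decreasing to $0$. Each interval $[R,2R]$ meets at most two of its pieces, so the hypothesis of the global form follows from (10). ∎

## 5. Proof of Theorem 3

By monotone convergence, it suffices to prove the upper bounds for $f\in C_c$ with $0\le f\le1$, with $\int f$ in place of $|\Omega|$.

Choose $\varphi\in C_c^\infty(B(0,1))$ with $\widehat\varphi(\xi)=1+O(|\xi|^d)$. Put $\varphi_j=2^{jd}\varphi(2^j\cdot)$, $\psi_0=\varphi$, and $\psi_j=\varphi_j-\varphi_{j-1}$ for $j\ge1$. Define
$$M_jf=\sup_{t\in E}|\sigma_t*\psi_j*f|,\qquad N_j=N(E,2^{-j}).$$
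Then $M_Ef\le\sum_{j\ge0}M_jf$. We need two standard estimates.

**The $L^2$ estimate.** On an interval $I$ of length $2^{-j}$,
$$\sup_I|u|^2\lesssim2^j\int_I|u|^2+2^{-j}\int_I|u'|^2.$$
Apply this in $t$ on $N_j$ subintervals of $[1,2]$ that cover $E$. Then use Plancherel's theorem and the bound $|\widehat\sigma(\xi)|+|\nabla\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-(d-1)/2}$. For every $f\in L^2$ this gives
$$\|M_jf\|_2\lesssim N_j^{1/2}2^{-j(d-1)/2}e_j(f),\qquad\sum_je_j(f)^2\lesssim\|f\|_2^2. \tag{11}$$
Here $e_0(f)=\|f\|_2$, and $e_j(f)=\|\min(2^{-j}|\xi|,\,2^j/|\xi|)\widehat f\,\|_2$ for $j\ge1$.

**The kernel estimate.** As in [5], freeze $u\in S^{d-1}$. The function
$$x\mapsto\sup_{t\in E}\big(|\psi_j(x-tu)|+2^{-j}|\nabla\psi_j(x-tu)|\big)$$
is $O(2^{jd})$ and is supported in $N_j$ balls of radius $O(2^{-j})$. Integrating in $x$ and then in $u$ gives
$$\Big\|\sup_{t\in E}|\sigma_t*\psi_j|\Big\|_1+2^{-j}\Big\|\sup_{t\in E}|\nabla(\sigma_t*\psi_j)|\Big\|_1\lesssim N_j. \tag{12}$$

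### Part (a)

Let $\Gamma=\sup_{0<\delta\le1}\delta^\beta N(E,\delta)$, so that $\Gamma\ge1$. For $\Omega=B(0,2\delta)$, we have $M_E1_\Omega(x)\gtrsim\delta^{d-1}$ whenever $|x|\in E(\delta)$. This gives the lower bound.

For the upper bound, assume that $\Gamma<\infty$. We first prove a Hardy space estimate that is summed over all frequencies:
$$\sum_{j\ge0}2^{-j\beta}\|M_jf\|_1\lesssim\Gamma\|f\|_{H^1}. \tag{13}$$
Each $M_j$ is sublinear and bounded on $L^1$, so it suffices to treat an atom $\mathfrak a$. By translation, assume that $\mathfrak a$ is supported in $B(0,r)$, with $\|\mathfrak a\|_\infty\lesssim r^{-d}$ and $\int\mathfrak a=0$.

If $2^jr\le1$, cancellation and (12) give
$$2^{-j\beta}\|M_j\mathfrak a\|_1\lesssim\Gamma\,2^jr.$$

If $2^jr>1$, then $M_j\mathfrak a$ is supported where $\operatorname{dist}(|x|,E)\le3r$. With $\rho=\min(r,1)$, this set has measure $O(\Gamma r^d\rho^{1-d-\beta})$. The Cauchy–Schwarz inequality and (11) give
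$$2^{-j\beta}\|M_j\mathfrak a\|_1\lesssim\Gamma\,(2^j\rho)^{-(d-1+\beta)/2}.$$
Summing the two geometric series proves (13).

Now put $\lambda_j=2^{-j(d-1)}$ and $u_j=M_jf/\lambda_j$. Give $\{0,1,2,\dots\}\times\mathbb R^d$ the measure $\mu$ that equals $\Gamma^{-1}\lambda_j^p\,dx$ on the $j$th copy of $\mathbb R^d$. By (13) and (11), the sublinear map $f\mapsto(u_j)_j$ is bounded from $H^1$ to $L^1(\mu)$ and from $L^2$ to $L^2(\mu)$. Interpolation between $H^1$ and $L^2$ [3] gives
$$\sum_j\lambda_j^p\|u_j\|_q^q\lesssim_q\Gamma\|f\|_q^q\qquad(1<q\le2).$$

Fix $q\in(1,p)$, and define $S\ge0$ by $S^p=\sum_j\lambda_j^p(u_j^q+u_j^2)$. If $0\le f\le1$, then $\int S^p\lesssim\Gamma\int f$.

We finish by applying Bourgain's summation trick pointwise. By the definition of $S$,
$$u_j\le\min\big\{(S/\lambda_j)^{p/q},\,(S/\lambda_j)^{p/2}\big\}.$$
Since $p/q>1>p/2$ and $(\lambda_j)$ is geometric, wherever $0<S<\infty$ we have
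$$M_Ef\le\sum_j\lambda_ju_j\le S\sum_j\min\big\{(S/\lambda_j)^{p/q-1},\,(S/\lambda_j)^{p/2-1}\big\}\lesssim S.$$
The bound $M_Ef\lesssim S$ is trivial elsewhere. Hence $\|M_Ef\|_p^p\lesssim\Gamma\int f$.

### Part (b)

Necessity is [8, Proposition 1.5], together with dilation invariance.

For sufficiency we use the smoothing form of the circular maximal theorem [2, 6]. It states that for some $\varepsilon\in(0,1)$,
$$\Big\|\sup_{1\le t\le2}|A_tg|\Big\|_{L^4(\mathbb R^2)}\lesssim\|(1-\Delta)^{-\varepsilon/2}g\|_{L^4(\mathbb R^2)}.$$
Since $\|(1-\Delta)^{-\varepsilon/2}\psi_j\|_1\lesssim2^{-\varepsilon j}$, it follows that $\|M_jf\|_4\lesssim2^{-\varepsilon j}\|f\|_4$.

Let $0\le f\le1$. Then $M_Ef\le1$, so we need only consider levels $0<\lambda<1$. Put $l=\lceil\log_2(2/\lambda)\rceil$ and split the frequencies into three ranges.

- **Low frequencies.** By (12) and $N_j\le2^j$,
$$\sum_{j\le l}\|M_jf\|_1\lesssim\lambda^{-1}\|f\|_1.$$
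- **Middle frequencies.** By (11), $(C_2)$ and the Cauchy–Schwarz inequality,
$$\sum_{l<j\le l/\varepsilon}\|M_jf\|_2\lesssim\Big(\sum_{l<j\le l/\varepsilon}\frac1j\Big)^{1/2}\|f\|_2\lesssim\|f\|_2.$$
- **High frequencies.** By the $L^4$ estimate,
$$\sum_{j>l/\varepsilon}\|M_jf\|_4\lesssim\lambda\|f\|_4.$$

Chebyshev's inequality, applied to the three sums, gives
$$|\{M_Ef>\lambda\}|\lesssim\lambda^{-2}\|f\|_1+\lambda^{-2}\|f\|_2^2+\|f\|_4^4\lesssim\lambda^{-2}\int f.$$
This is the restricted weak type $(2,2)$ estimate. ∎
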